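\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pc}{\mathbb{P}^{\mathrm{can}}}
\newcommand{\Ec}{\mathbb{E}^{\mathrm{can}}}
\newcommand{\bc}{b_{\mathrm{c}}}
\newcommand{\CE}{C_{\mathrm{E}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of the Large-Deviation Estimates for the Condensate of the Canonical Ideal Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
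Deuchert and Li determined the decay of both tails of the condensate particle number of an ideal Bose gas in the canonical ensemble. We give a short, self-contained proof of their theorem under the same hypotheses. By log-concavity, the logarithm of the right tail equals, up to an error $O(\log N)$, minus an area under the graph of the mean number of excited particles. Both regimes of the right tail then follow by dominated convergence, without a change of measure, a central limit theorem, or the analysis of a saddle-point equation.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

\subsection{Background}

Below its critical temperature, an ideal gas of $N$ bosons has a macroscopic number $N_0$ of particles in the one-particle ground state. In the canonical ensemble the occupation numbers are coupled through their sum, and the law of $N_0$ depends on the whole one-particle spectrum. Chatterjee and Diaconis \cite{CD} found the limit laws for the fluctuations of $N_0$ when the spectrum obeys a Weyl law with exponent $\alpha\geq1$. For the one-dimensional harmonic trap, the Gumbel law of $N_0$ is discussed in \cite{GGT}. A recent study of the three-dimensional box by contour integration is \cite{GLS}.

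Deviations of $N_0$ of order $N$ were treated by Deuchert and Li \cite{DL}, whose result is Theorem~\ref{thm:main} below. We know of no other proof of it. Most of their work concerns the right tail. For $\alpha>1$ they tilt the measure and prove a law of large numbers for the tilted variables. For $\alpha=1$ they determine the asymptotics of the optimal tilt, evaluate the Chernoff bound there by a series expansion, and match it with the help of a Lyapunov central limit theorem. A further stability argument takes them to the canonical ensemble.

In this article we replace these steps by one inequality, which holds for every $N$ and does not involve $\alpha$: Chernoff's bound for the right tail is sharp up to a factor of order $N$. The reason is that the canonical partition function is log-concave in the particle number, see S\"ut\H{o} \cite{Suto}. Inequalities of this type are known. Deuchert, Seiringer and Yngvason \cite[Appendix~A]{DSY} use the same property to compare canonical and grand canonical free energies, and our Proposition~\ref{prop:area} is a variant of their estimate. It is also a one-variable case of the capacity bounds that originate with Gurvits, in the form given by Br\"and\'en, Leake and Pak \cite{BLP}. What we add is its application to the tails of $N_0$, together with the identity \eqref{eq:identity}, which handles the borderline case $\alpha=1$. We prove everything we use.

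\subsection{Mathematical Setup}

The one-particle Hamiltonian enters only through its eigenvalues.

\begin{assumption}\label{ass}
The eigenvalues satisfy $0=E_0<E_1\leq E_2\leq\dots$, and for some $L>0$ and $\alpha\in[1,\infty)$,
\begin{equation}\label{eq:weyl}
\mathcal N(\lambda):=\#\{j:E_j\leq\lambda\}\sim L\lambda^\alpha\qquad(\lambda\to\infty).
\end{equation}
\end{assumption}

Here and below, $\sim$ means that the quotient tends to one. The canonical measure $\Pc$ at inverse temperature $\beta>0$ is defined on sequences $(n_j)_{j\geq0}$ of nonnegative integers with $\sum_jn_j=N$. It gives each of them a probability proportional to $\exp(-\beta\sum_jE_jn_j)$. We write $\Ec$ for its expectation and $N_0$ for the coordinate $n_0$. The inverse temperature and its critical coefficient are
\begin{equation}\label{eq:beta}
\beta_N=\begin{cases}bN^{-1/\alpha},&\alpha>1,\\ b\log(N)/N,&\alpha=1,\end{cases}
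\qquad
\bc=\begin{cases}[L\alpha\Gamma(\alpha)\zeta(\alpha)]^{1/\alpha},&\alpha>1,\\ L,&\alpha=1.\end{cases}
\end{equation}
We fix $b>\bc$ and abbreviate
\begin{equation}
\gamma=(\bc/b)^\alpha\in(0,1),\qquad
\eta_*=\frac{\gamma}{1-\gamma}=\big[(b/\bc)^\alpha-1\big]^{-1}.
\end{equation}

\subsection{Main Results}

We prove the following statement, which is \cite[Theorem~1]{DL}.

\begin{theorem}[Deuchert--Li]\label{thm:main}
Let Assumption~\ref{ass} hold, and take $\beta=\beta_N$ with $b>\bc$. Keep $\eta$ fixed and let $N\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Left tail.} If $\alpha\geq1$ and $0<\eta<1$, then
\begin{equation}\label{eq:main1}
\log\Pc\big(N_0<(1-\eta)\Ec[N_0]\big)=-\eta(1-\gamma)E_1N\beta_N+o(N\beta_N).
\end{equation}
\item \textbf{Right tail for $\alpha>1$.} If $0<\eta<\eta_*$, then
\begin{equation}\label{eq:main2}
\log\Pc\big(N_0>(1+\eta)\Ec[N_0]\big)=N\inf_{s<0}\phi_{\eta,b}(s)+o(N),
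\end{equation}
with
\begin{equation}\label{eq:phi}
\phi_{\eta,b}(s)=L\alpha b^{-\alpha}\int_0^\infty x^{\alpha-1}\log\left(\frac{1-e^{-x}}{1-e^{s-x}}\right)\dd x-\big[\gamma-\eta(1-\gamma)\big]s.
\end{equation}
\item \textbf{Right tail for $\alpha=1$.} Suppose that
\begin{equation}\label{eq:CE}
\CE=\lim_{\beta\downarrow0}\left[\frac\beta L\sum_{j\geq1}\frac1{e^{\beta E_j}-1}-\log\frac1\beta\right]
\end{equation}
exists. If $0<\eta<\eta_*$, then
\begin{equation}\label{eq:main3}
\log\Pc\big(N_0>(1+\eta)\Ec[N_0]\big)\sim-Le^{-(1+\eta)\CE}\,\frac{[b\log(b/\beta_N)]^{\eta b/\bc}}{\beta_N^{\eta(b/\bc-1)}}.
\end{equation}
\end{enumerate}
For $\eta>\eta_*$, the probability in (b) and (c) vanishes for all large $N$.
\end{theorem}

\begin{remark}
Several ingredients are shared with the earlier proofs.
\begin{enumerate}[label=(\alph*)]
\item Lemma~\ref{lem:cond} is \cite[Lemma~3.4]{CD}. Lemma~\ref{lem:sums} is a version of \cite[Lemma~3.1]{CD} and \cite[Lemma~2.2]{DL} that allows a shift.
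\item The upper bounds are Chernoff bounds, as in \cite{DL}. The lower bound for the left tail uses their idea of placing the missing particles in the level $E_1$.
\item The function $f$ in \eqref{eq:f} and the vanishing of its integral appear in \cite[Section~2.4]{DL}, where they describe the limit of a rescaled difference of Bose factors. We use $f$ to split the Bose factor exactly.
\end{enumerate}
\end{remark}

\section{Proofs of the main results}

We write $\beta$ for $\beta_N$, except in statements made for general $\beta>0$. Note that $\beta\to0$ and $N\beta\to\infty$. The letters $c$ and $C$ stand for positive constants that need not be the same at each occurrence, and $[x]_+=\max\{x,0\}$.

\subsection{Preparations and proof strategy}

Since $\mathcal N(E_j-1)\leq j\leq\mathcal N(E_j)$, the Weyl law \eqref{eq:weyl} gives
\begin{equation}\label{eq:Ej}
E_j\sim(j/L)^{1/\alpha}\qquad(j\to\infty).
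\end{equation}
Take independent random variables $Z_1,Z_2,\dots$ with values in $\{0,1,2,\dots\}$ and $\PP(Z_j\geq k)=e^{-k\beta E_j}$, and put $M=\sum_{j\geq1}Z_j$. The whole proof is phrased in terms of the function
\begin{equation}
\rho(t)=\sum_{j\geq1}\frac1{e^{\beta E_j+t}-1},\qquad t>-\beta E_1,
\end{equation}
which is the grand canonical mean number of excited particles at fugacity $e^{-t}$. It is finite by \eqref{eq:Ej}, and it is positive, decreasing and convex. Independence gives $\EE[M]=\rho(0)$, $\operatorname{Var}(M)=-\rho'(0)$ and
\begin{equation}\label{eq:laplace}
\EE\big[e^{-tM}\big]=\prod_{j\geq1}\frac{1-e^{-\beta E_j}}{1-e^{-\beta E_j-t}}=\exp\left(-\int_0^t\rho(s)\dd s\right),\qquad t>-\beta E_1.
\end{equation}

\begin{lemma}\label{lem:cond}
The law of $N-N_0$ under $\Pc$ is the law of $M$ conditioned on $M\leq N$.
\end{lemma}

\begin{proof}
A configuration is determined by $(n_j)_{j\geq1}$, and the only constraint on these numbers is $\sum_{j\geq1}n_j\leq N$. As $E_0=0$, its weight is $\prod_{j\geq1}e^{-\beta E_jn_j}$. This is proportional to $\PP(Z_j=n_j\text{ for all }j\geq1)$.
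\end{proof}

\begin{lemma}\label{lem:sums}
Fix $\kappa\in[0,E_1)$. Let $f$ be continuous on $(0,\infty)$ with $|f|\leq h$, where $h$ is nonincreasing and $\int_0^\infty h(x)x^{\alpha-1}\dd x<\infty$. Then $\beta^\alpha\sum_{j\geq1}f(\beta E_j+t)$ is bounded uniformly in $\beta>0$ and $t\geq-\kappa\beta$. If $\beta\to0$ and $t\to t_0\in[0,\infty)$ within this range, then
\begin{equation}\label{eq:sums}
\beta^\alpha\sum_{j\geq1}f(\beta E_j+t)\longrightarrow L\alpha\int_0^\infty f(x+t_0)x^{\alpha-1}\dd x.
\end{equation}
\end{lemma}

\begin{proof}
The left side equals $\int_0^\infty f\big(\beta E_{\lceil u\beta^{-\alpha}\rceil}+t\big)\dd u$. By \eqref{eq:Ej}, the argument of $f$ tends to $(u/L)^{1/\alpha}+t_0$. It is also at least $cu^{1/\alpha}$, because $E_j-\kappa\geq cj^{1/\alpha}$ for all $j\geq1$. So the integrand is dominated by the integrable function $h(cu^{1/\alpha})$. Pass to the limit and substitute $u=Lx^\alpha$.
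\end{proof}

The theorem rests on two propositions. The first is not asymptotic. It expresses the distribution function of $M$ through the area that the graph of $\rho$ encloses above the height $n$.

\begin{proposition}\label{prop:area}
For $\beta>0$ and an integer $n\geq1$, let $I(n)=\int_0^\infty[\rho(t)-n]_+\dd t$. Then
\begin{equation}
\frac{e^{-I(n)}}{e(n+1)}\leq\PP(M\leq n)\leq e^{-I(n)}.
\end{equation}
\end{proposition}

The second describes this graph for large $N$.

\begin{proposition}\label{prop:rho}
Let $\beta=\beta_N$ and $N\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item For $\alpha\geq1$ and fixed $\kappa\in[0,E_1)$, we have $\rho(-\kappa\beta)/N\to\gamma$.
\item For $\alpha>1$ and fixed $t\geq0$,
\begin{equation}
\frac{\rho(t)}N\longrightarrow\rho_\infty(t):=L\alpha b^{-\alpha}\int_0^\infty\frac{x^{\alpha-1}}{e^{x+t}-1}\dd x.
\end{equation}
\item Let $\alpha=1$ and assume \eqref{eq:CE}. Then the difference $\frac\beta L\rho(t)-\log\frac1t$ tends to zero whenever $t\to0$ and $t/\beta\to\infty$. It is bounded above by a constant for all $t\in(0,1]$ and all large $N$.
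\end{enumerate}
\end{proposition}

By Lemma~\ref{lem:cond}, the right tail of $N_0$ is essentially $\PP(M\leq n)$ with $n$ of order $N$. It is therefore enough to compute the area $I(n)$, which we do with parts (b) and (c) of Proposition~\ref{prop:rho}. The left tail needs only part (a). We prove the propositions in Sections~\ref{sec:area} and~\ref{sec:rho}, and the theorem in Section~\ref{sec:thm}.

\subsection{Proof of Proposition~\ref{prop:area}}\label{sec:area}

\subsubsection*{Upper bound}

Since $\rho$ decreases, $\sup_{t\geq0}\int_0^t(\rho(s)-n)\dd s=I(n)$. By \eqref{eq:laplace} with $z=e^{-t}$, this says that
\begin{equation}\label{eq:chernoff}
e^{-I(n)}=\inf_{0<z\leq1}z^{-n}\,\EE\big[z^M\big].
\end{equation}
The upper bound is now Markov's inequality.

\subsubsection*{Lower bound}

Call a positive sequence $(F(k))_{k\geq0}$, extended by zero to $k<0$, \emph{log-concave} if $F(k-1)/F(k)$ is nondecreasing in $k\geq0$. In that case $F(k-i)/F(k)$ is nondecreasing in $k$ for each $i\geq0$, as it vanishes for $k<i$ and is a product of $i$ such ratios for $k\geq i$. For $0<q<1$, put $G(k)=\sum_{i\geq0}q^iF(k-i)$. Then $G(k)/F(k)$ is nondecreasing, and hence so is
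\[
\frac{qG(k-1)}{G(k)}=1-\frac{F(k)}{G(k)}.
\]
Thus $G$ is log-concave. Adding an independent copy of $Z_j$ to a random variable turns its distribution function $F$ into $(1-q)G$ with $q=e^{-\beta E_j}$. Starting from the constant sequence $1$, we see that $Z_1+\dots+Z_J$ has a log-concave distribution function for every $J$. The same holds for the limit as $J\to\infty$,
\[
F(k):=\PP(M\leq k)\geq\prod_{j\geq1}\big(1-e^{-\beta E_j}\big)>0.
\]

Let $r=F(n-1)/F(n)\in(0,1]$. By log-concavity, the sequence $F(k)r^k$ is nondecreasing for $k\leq n$ and nonincreasing for $k\geq n$, so it is largest at $k=n$. For $z=rn/(n+1)$ we obtain
\[
\EE\big[z^M\big]=(1-z)\sum_{k\geq0}F(k)z^k\leq F(n)r^n\sum_{k\geq0}\Big(\frac n{n+1}\Big)^k=(n+1)F(n)r^n.
\]
Since $(r/z)^n=(1+1/n)^n\leq e$, it follows from \eqref{eq:chernoff} that $e^{-I(n)}\leq e(n+1)F(n)$. \qed

\subsection{Proof of Proposition~\ref{prop:rho}}\label{sec:rho}

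For $\alpha>1$ we have $N=b^\alpha\beta^{-\alpha}$ and $\rho_\infty(0)=L\alpha b^{-\alpha}\Gamma(\alpha)\zeta(\alpha)=\gamma$. Parts (a) and (b) are then Lemma~\ref{lem:sums} with $f(x)=h(x)=1/(e^x-1)$.

For $\alpha=1$ this function is not integrable at zero, and we split it as
\begin{equation}\label{eq:f}
\frac1{e^x-1}=\frac1x-\frac1{x+1}+f(x).
\end{equation}
Here $|f(x)|\leq C/(1+x^2)$. Moreover $\int_0^\infty f(x)\dd x=0$, because the antiderivative $\log[(1+x)(1-e^{-x})/x]$ of $f$ vanishes at $0$ and at $\infty$. Define
\[
R(\lambda)=\sum_{j\geq1}\left(\frac1{E_j}-\frac1{E_j+\lambda}\right),\qquad\lambda>-E_1.
\]
Summing \eqref{eq:f} over $x=\beta E_j+t$ gives, for all $\beta>0$ and $t\geq-\kappa\beta$,
\begin{equation}\label{eq:identity}
\beta\rho(t)=R\Big(\frac{1+t}\beta\Big)-R\Big(\frac t\beta\Big)+\beta\sum_{j\geq1}f(\beta E_j+t).
\end{equation}
By Lemma~\ref{lem:sums}, the last term is bounded, and it tends to zero as $\beta,t\to0$.

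The same lemma shows that $\lambda R'(\lambda)=\lambda^{-1}\sum_{j\geq1}(1+E_j/\lambda)^{-2}\to L$ as $\lambda\to\infty$, so $R(\lambda)\sim L\log\lambda$. With $t=-\kappa\beta$ in \eqref{eq:identity} we find $\beta\rho(-\kappa\beta)\sim L\log(1/\beta)\sim L\log N=\gamma N\beta$. This is part (a).

Now assume \eqref{eq:CE}. At $t=0$, \eqref{eq:identity} reads $\beta\rho(0)=R(1/\beta)+o(1)$ as $\beta\downarrow0$, and therefore
\begin{equation}\label{eq:R}
R(\lambda)=L\log\lambda+L\CE+o(1)\qquad(\lambda\to\infty).
\end{equation}
If $t\to0$ and $t/\beta\to\infty$, we can insert this twice into \eqref{eq:identity}. The constant cancels, leaving $\beta\rho(t)=L\log(1/t)+o(1)$. Finally, $R$ is continuous and nonnegative on $[0,\infty)$. So \eqref{eq:R} implies $R(\lambda)\leq L\log\lambda+C$ for $\lambda\geq1$ and $R(\lambda)\geq L\log\lambda-C$ for all $\lambda>0$. By \eqref{eq:identity}, $\beta\rho(t)\leq L\log(1/t)+C$ for all $\beta,t\in(0,1]$. This proves part (c). \qed

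\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:thm}

Put $m=\EE[M]=\rho(0)$ and fix $\kappa\in(0,E_1)$. The convexity of $\rho$ and Proposition~\ref{prop:rho}(a) give $m/N\to\gamma$ and
\[
\operatorname{Var}(M)=-\rho'(0)\leq\frac{\rho(-\kappa\beta)-\rho(0)}{\kappa\beta}=o(N/\beta)=o(N^2).
\]
By Chebyshev's inequality,
\begin{equation}\label{eq:lln}
M/N\to\gamma\ \text{ in probability},\qquad\text{and so}\qquad\PP(M\leq N)\to1.
\end{equation}
For large $N$ we have $m<N$, so $0\leq(M-m)\mathbf 1_{\{M>N\}}\leq(M-m)^2/(N-m)$. The expectation of the right side is $o(1/\beta)$. Hence, by Lemma~\ref{lem:cond},
\begin{equation}\label{eq:mean}
\Ec[N_0]=N-m+\frac{\EE\big[(M-m)\mathbf 1_{\{M>N\}}\big]}{\PP(M\leq N)}=N-m+o(1/\beta).
\end{equation}

\subsubsection*{Left tail}

Let $y=N-(1-\eta)\Ec[N_0]$. By \eqref{eq:mean}, $y/N\to\gamma+\eta(1-\gamma)$. By Lemma~\ref{lem:cond} and \eqref{eq:lln}, the probability in \eqref{eq:main1} equals $(1+o(1))\,\PP(y<M\leq N)$.

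For $\kappa\in(0,E_1)$, Markov's inequality, \eqref{eq:laplace} and the monotonicity of $\rho$ yield
\[
\log\PP(M>y)\leq-\kappa\beta\big[y-\rho(-\kappa\beta)\big]=-\kappa\eta(1-\gamma)N\beta+o(N\beta).
\]
Letting $\kappa\uparrow E_1$ gives the upper bound in \eqref{eq:main1}.

For $\eta'\in(\eta,1)$, put $k=\lceil\eta'(1-\gamma)N\rceil$. Conditionally on $Z_1\geq k$, the variable $Z_1-k$ has the law of $Z_1$, and so $M-k$ has the law of $M$. Therefore
\[
\PP(y<M\leq N)\geq e^{-k\beta E_1}\,\PP(y-k<M\leq N-k).
\]
The last probability tends to one by \eqref{eq:lln}, since $\lim(y-k)/N<\gamma<\lim(N-k)/N$. Letting $\eta'\downarrow\eta$ gives the lower bound and proves part (a).

\subsubsection*{Right tail}

Let $n$ be the largest integer strictly below $N-(1+\eta)\Ec[N_0]$. The event in question is $\{N-N_0\leq n\}$, and by \eqref{eq:mean},
\begin{equation}\label{eq:n}
n=(1+\eta)m-\eta N+o(1/\beta),\qquad\frac nN\to a:=\gamma-\eta(1-\gamma).
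\end{equation}
If $\eta>\eta_*$, then $a<0$ and the event is empty for large $N$. If $0<\eta<\eta_*$, then $0<a<1$, so $1\leq n\leq N$ for large $N$. Lemma~\ref{lem:cond}, Proposition~\ref{prop:area} and \eqref{eq:lln} then give
\begin{equation}\label{eq:reduction}
\log\Pc\big(N_0>(1+\eta)\Ec[N_0]\big)=\log\frac{\PP(M\leq n)}{\PP(M\leq N)}=-I(n)+O(\log N).
\end{equation}

\emph{The case $\alpha>1$.} For $t\geq0$ we have $e^{x+t}-1\geq e^t(e^x-1)$, and hence $\rho(t)/N\leq e^{-t}m/N\leq Ce^{-t}$. By Proposition~\ref{prop:rho}(b), dominated convergence and the monotonicity of $\rho_\infty$,
\[
\frac{I(n)}N\longrightarrow\int_0^\infty[\rho_\infty(t)-a]_+\dd t=\sup_{T>0}\int_0^T\big(\rho_\infty(t)-a\big)\dd t.
\]
Carrying out the $t$-integration first shows that the last integral equals $-\phi_{\eta,b}(-T)$. With \eqref{eq:reduction}, this proves part (b).

\emph{The case $\alpha=1$.} Put $\tau=e^{-\beta n/L}$. From \eqref{eq:n}, \eqref{eq:CE} and $N\beta=b\log N$ we get
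\begin{equation}\label{eq:tau}
\frac\tau\beta\sim e^{-(1+\eta)\CE}\,\beta^{\eta}N^{\eta b/\bc}=N^{\sigma+o(1)},\qquad\sigma:=\eta(b/\bc-1)\in(0,1).
\end{equation}
As $\beta=N^{-1+o(1)}$, it follows that $\tau\to0$, $\tau/\beta\to\infty$ and $\log N=o(\tau/\beta)$. Consider
\[
g_N(u)=\frac\beta L\big(\rho(\tau u)-n\big)=\frac\beta L\rho(\tau u)-\log\frac1\tau,\qquad u>0.
\]
By Proposition~\ref{prop:rho}(c), $g_N(u)\to\log(1/u)$ for every $u>0$. For large $N$, the same proposition gives $g_N(u)\leq\log(1/u)+C$ on $(0,2]$, while $g_N(u)\leq g_N(2)<0$ on $[2,\infty)$. By dominated convergence,
\[
I(n)=\frac{L\tau}\beta\int_0^\infty[g_N(u)]_+\dd u\sim\frac{L\tau}\beta\int_0^1\log\frac1u\dd u=\frac{L\tau}\beta.
\]
So the right side of \eqref{eq:reduction} is asymptotic to $-L\tau/\beta$. Inserting $N=(b/\beta)\log N\sim(b/\beta)\log(b/\beta)$ into \eqref{eq:tau} gives \eqref{eq:main3}. This proves part (c). \qed

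\begin{thebibliography}{9}

\bibitem{BLP} P. Br\"and\'en, J. Leake, I. Pak, \textit{Lower bounds for contingency tables via Lorentzian polynomials}, Israel J. Math. \textbf{253}, 43--90 (2023), arXiv:2008.05907

\bibitem{CD} S. Chatterjee, P. Diaconis, \textit{Fluctuations of the Bose--Einstein condensate}, J. Phys. A: Math. Theor. \textbf{47}, 085201 (2014)

\bibitem{DL} A. Deuchert, X. Li, \textit{Large Deviations for the Bose--Einstein Condensate of the Ideal Gas in the Canonical Ensemble}, arXiv:2608.26378 (2026)

\bibitem{DSY} A. Deuchert, R. Seiringer, J. Yngvason, \textit{Bose--Einstein condensation in a dilute, trapped gas at positive temperature}, Commun. Math. Phys. \textbf{368}, 723--776 (2019), arXiv:1803.05180

\bibitem{GGT} O. Giraud, A. Grabsch, C. Texier, \textit{Correlations of occupation numbers in the canonical ensemble and application to BEC in a 1D harmonic trap}, arXiv:1802.02555 (2018)

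\bibitem{GLS} G. Gradenigo, D. Lucente, L. Salasnich, \textit{Ideal Bose--Einstein condensation in the canonical ensemble: exact asymptotic estimates from large deviations}, arXiv:2608.24625 (2026)

\bibitem{Suto} A. S\"ut\H{o}, \textit{Correlation inequalities for noninteracting Bose gases}, J. Phys. A: Math. Gen. \textbf{37}, 615--621 (2004), arXiv:math-ph/0309003

\end{thebibliography}

\end{document}
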